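\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\large\bf Exact Determination of the $CP$-violating Phase $\gamma$ and the Mixing Parameter $y_s$ from Time-integrated $B_s\to D_s^*K^*$ Decays \\ at the $\Upsilon(5S)$ Resonance}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the weak phase $\phi=2\beta_s-\gamma$ follows in closed form from the untagged, time-integrated angular distributions of $B_s\to D_s^{*\mp}K^{*\pm}$. The six angular coefficients of each charge state form a real $3\times3$ matrix. The extreme generalized eigenvalues of the two matrices depend only on $\phi$ and the width parameter $y_s$, so no hadronic input, flavor tag or decay time is needed. At the $\Upsilon(5S)$ resonance, a lepton tag that ignores the charge yields $|y_s|$ as well. The formulas are exact in both mixing parameters and survive when all strong phases vanish. We also show that the joint decay rates proposed earlier for the same purpose can only bound $\phi$.
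\end{abstract}

\newpage

The angle $\gamma$ of the Cabibbo-Kobayashi-Maskawa (CKM) unitarity triangle is now known to about $2^\circ$, mainly from $B\to DK$ decays \cite{LHCb}. The decays $B_s\to D_s^{(*)}K^{(*)}$ probe it in a different way, through the interference of decay and mixing \cite{ADK}. Their standard analysis follows the fast $B^0_s$-$\bar B^0_s$ oscillation, which the $e^+e^-$ $B$ factories cannot resolve. Time-integrated methods have therefore been sought for the coherent pairs produced at the $\Upsilon(5S)$ resonance. Those of Falk and Petrov \cite{FP} and of Atwood and Soni \cite{AS} take the ratio of the $b\to u$ and $b\to c$ amplitudes as an input. Xing \cite{Xing} proposed to avoid this input by letting both mesons decay into $D_s^{(*)}K^{(*)}$, but we shall see that those rates leave the phase undetermined.

\vspace{0.4cm}

In this paper we give a time-integrated determination, free of hadronic input, of the phase
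\begin{equation}
\phi\equiv\arg\left[\frac{q}{p}\,\frac{V_{ub}V_{cs}^*}{V_{cb}^*V_{us}}\right],
\end{equation}
which equals $2\beta_s-\gamma\approx-\gamma$ in the standard model. The mass eigenstates are $|B_{L,H}\rangle=p|B_s^0\rangle\pm q|\bar B_s^0\rangle$. Their mixing parameters are $x_s=(m_H-m_L)/\Gamma\approx27$ and $y_s=(\Gamma_L-\Gamma_H)/(2\Gamma)\approx0.06$ \cite{PDG}. We assume $CPT$ invariance, $|q/p|=1$, one weak phase in each tree amplitude, and $CP$ conservation in the $D_s^*$ and $K^*$ decays. The phase of $q/p$ may contain new physics. The method has four features:
(1) if $y_s$ is known, $\sin^2\phi$ follows from the decays of one meson, with no information on its partner or on the decay time;
(2) one uncalibrated tag gives $\sin^2\phi$ and $y_s^2$ together, without separating $C$-odd from $C$-even pairs;
(3) nothing is expanded in $y_s$ or $1/x_s$, and all normalizations cancel;
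and (4) the only condition on the hadronic amplitudes is that a measured determinant be nonzero.

\vspace{0.4cm}

Consider $f=D_s^{*-}K^{*+}$, followed by $D_s^*\to D_s\gamma$ and $K^*\to K\pi$ at a fixed $K\pi$ mass. Take the $z$ axis along the $D_s^*$ momentum in the $B_s$ frame. In the rest frames of their parents, let the photon and the kaon have the directions
\begin{equation}
k=(\sin\theta_1\cos\chi,\ \sin\theta_1\sin\chi,\ \cos\theta_1),\qquad k'=(\sin\theta_2,\ 0,\ \cos\theta_2).
\end{equation}
For a photon with real polarization vector $e$, the decay amplitude is bilinear in $h=k\times e$ and $k'$. It is also invariant under rotations about the $z$ axis. Hence it is a linear combination of $h_zk'_z$, $h_xk'_x+h_yk'_y$ and $k'_xh_y-k'_yh_x$, which are the components of the \emph{real} vector
\begin{equation}
n=(h_z\cos\theta_2,\ h_x\sin\theta_2,\ h_y\sin\theta_2).
\end{equation}
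We may thus write
\begin{equation}
\langle f|B_s^0\rangle=\alpha,\qquad \frac qp\,\langle f|\bar B_s^0\rangle=e^{i\phi}\beta,\qquad
\alpha=n\cdot a,\quad\beta=n\cdot b .
\end{equation}
The unknown complex vectors $a$ and $b$ contain the CKM moduli and all hadronic physics. Up to real constants, their components are the transversity amplitudes $(A_0,A_\parallel,iA_\perp)$.

For $\bar f=D_s^{*+}K^{*-}$ we define $\chi$ with the opposite sign, so that equal angles label $CP$-conjugate configurations. The amplitudes for $\bar f$ then follow by exchanging $\alpha$ and $\beta$, apart from a common phase \cite{ADK,FD}. Up to phase factors and a common normalization, $B_L$ and $B_H$ decay with the amplitudes
\begin{equation}
X_{L,H}=\alpha\pm e^{i\phi}\beta\quad\mbox{for }f,\qquad
X_{L,H}=\alpha\pm e^{-i\phi}\beta\quad\mbox{for }\bar f .
\label{X}
\end{equation}
The same form holds for $D_sK$, $D_s^*K$ and $D_sK^*$, but there $\beta/\alpha=\rho e^{i\delta}$ is a constant.

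\vspace{0.4cm}

At the $\Upsilon(5S)$ resonance a pair starts as $|B_LB_H\rangle-|B_HB_L\rangle$ if $C=-1$ and as $|B_LB_L\rangle-|B_HB_H\rangle$ if $C=+1$. Let one meson decay into the signal and the other into a class of tag states $t$. Put $T_{ij}=\sum_t\langle t|B_i\rangle\langle t|B_j\rangle^*$, with the efficiencies included in the sum. In units with $\Gamma=1$, integration over both decay times gives
\begin{align}
{\cal R}_-&\propto g_Lg_H\left(T_{HH}|X_L|^2+T_{LL}|X_H|^2\right)-2|g|^2\,{\rm Re}\left(T_{HL}X_LX_H^*\right),\nonumber\\
{\cal R}_+&\propto g_L^2T_{LL}|X_L|^2+g_H^2T_{HH}|X_H|^2-2\,{\rm Re}\left(g^2T_{LH}X_LX_H^*\right),
\label{R}
\end{align}
where $g_{L,H}=1/(1\pm y_s)$ and $g=1/(1-ix_s)$. If $T_{LH}=0$, then for any mixture of the two kinds of pairs the signal rate has the form
\begin{equation}
{\cal R}\propto\frac{1-w}{2}\,|X_L|^2+\frac{1+w}{2}\,|X_H|^2 ,
\label{w}
\end{equation}
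with the same $w$ for $f$ and $\bar f$.

Two samples have exactly this form. In sample 1, the untagged sample, the partner is ignored. Unitarity gives $T_{ij}=\Gamma_i\delta_{ij}$, and both rates reduce to $g_L|X_L|^2+g_H|X_H|^2$. In sample 2 the partner decays semileptonically and the two lepton charges are added with equal weight, so that $T_{ij}\propto\delta_{ij}$. If a fraction $\eta$ of the pairs has $C=+1$, then
\begin{equation}
w_1=y_s,\qquad w_2=\frac{2\eta y_s}{1-y_s^2+2\eta y_s^2}.
\end{equation}
For $y_s\neq0$ these differ unless $\eta=1/2$. At the $\Upsilon(5S)$ about $90\%$ of the pairs come from $B_s^*\bar B_s^*$ and have $C=-1$ \cite{AS2}. We shall not need the value of $\eta$.

\vspace{0.4cm}

Let us first see why total rates are not enough. For a mode with constant $\beta/\alpha$, Eq.~(\ref{X}) gives $|X_{L,H}|^2\propto1\pm u$ for $f$ and $1\pm v$ for $\bar f$, where
\begin{equation}
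u=\kappa\cos(\phi+\delta),\qquad v=\kappa\cos(\phi-\delta),\qquad\kappa=\frac{2\rho}{1+\rho^2}\le1 .
\label{uv}
\end{equation}
By the Cauchy-Schwarz inequality, the angle-integrated $D_s^*K^*$ rates also have this form for some $\kappa\le1$. As in Ref.~\cite{Xing}, drop the terms of order $x_s^{-2}$, which are the last terms in Eq.~(\ref{R}). Then
\begin{equation}
{\cal R}_-(f,\bar f)\propto1-uv,\qquad{\cal R}_+(f,\bar f)\propto(1+y_s^2)(1+uv)-2y_s(u+v).
\end{equation}
The rates for $(f,f)$ and $(\bar f,\bar f)$ follow by the replacements $v\to u$ and $u\to v$. To first order in $y_s$ they reproduce the four ratios in Eqs.~(11) and (12) of Ref.~\cite{Xing}. Those ratios therefore depend on three quantities, $u$, $v$ and $y_s$, and cannot fix the four unknowns $\rho$, $\delta$, $\phi$ and $y_s$.

Indeed, for any trial phase $\phi'$ with $\sin2\phi'\ne0$, Eq.~(\ref{uv}) is solved by $\kappa\cos\delta=(u+v)/(2\cos\phi')$ and $\kappa\sin\delta=(v-u)/(2\sin\phi')$. The only constraint is $\kappa\le1$, or
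\begin{equation}
u^2+v^2-2uv\cos2\phi'\le\sin^22\phi' .
\end{equation}
At the true phase the left side is $\kappa^2\sin^22\phi$. If $\sin2\phi\neq0$ and each mode has $\kappa<1$, a whole interval around $\phi$ fits all four modes, whatever tags are used. Related bounds were derived in Ref.~\cite{Fleischer}.

\vspace{0.4cm}

Now we keep the angles of the $D_s^*K^*$ mode. By Eqs.~(\ref{X}) and (\ref{w}), the rate into $f$ is a quadratic form in $n$:
\begin{equation}
n^TMn={\cal N}\,\psi^\dagger S(w,\phi)\,\psi,\qquad
\psi=\begin{pmatrix}n\cdot a\\ n\cdot b\end{pmatrix},\qquad
S(w,\phi)=\begin{pmatrix}1&-we^{i\phi}\\-we^{-i\phi}&1\end{pmatrix}.
\label{M}
\end{equation}
This identity, taken for all real $n$, defines a real symmetric matrix $M$. The constant ${\cal N}>0$ is the normalization. The matrix $\bar M$ for $\bar f$ is obtained by $\phi\to-\phi$. Summing over the photon polarizations with $\sum_eh_ih_j=\delta_{ij}-k_ik_j$, we find
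\begin{align}
\frac{d{\cal R}}{d\cos\theta_1\,d\cos\theta_2\,d\chi}={}&M_{11}\sin^2\theta_1\cos^2\theta_2+\tfrac12(M_{22}+M_{33})(1+\cos^2\theta_1)\sin^2\theta_2\nonumber\\
&-\left[\tfrac12(M_{22}-M_{33})\cos2\chi+M_{23}\sin2\chi\right]\sin^2\theta_1\sin^2\theta_2\nonumber\\
&-\tfrac12\left(M_{12}\cos\chi+M_{13}\sin\chi\right)\sin2\theta_1\sin2\theta_2 .
\label{W}
\end{align}
The six angular functions are linearly independent. All elements of $M$ and $\bar M$ can therefore be measured, for example as moments of the acceptance-corrected distributions \cite{DDF}.

For $|w|<1$ the matrix $S$ is positive definite. Thus $M$ is positive semidefinite, and its null vectors are the real $n$ with $n\cdot a=n\cdot b=0$. This condition involves neither $w$ nor $\phi$, so the matrices of all samples are singular or nonsingular together. They are nonsingular exactly when ${\rm Re}\,a$, ${\rm Im}\,a$, ${\rm Re}\,b$ and ${\rm Im}\,b$ span three dimensions, which is the generic case.

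\vspace{0.4cm}

For two positive definite matrices $P$ and $P'$, let $z_+$ and $z_-$ be the largest and smallest roots of $\det(P'-zP)=0$. They are the maximum and minimum of the ratio of the two quadratic forms. Define
\begin{equation}
\Delta(P,P')=\frac{z_++z_-}{2\sqrt{z_+z_-}}=\cosh\left(\frac12\ln\frac{z_+}{z_-}\right).
\end{equation}
This number does not change if $P$ and $P'$ are rescaled separately. (The logarithm is Hilbert's projective distance \cite{Birkhoff}.) Our method rests on the following identity.

\emph{Let $M$ and $M'$ be given by Eq.~(\ref{M}) with the same $a$ and $b$, and with parameters $(w,\phi)$ and $(w',\phi')$, where $|w|,|w'|<1$. If $\det M\ne0$, then}
\begin{equation}
\Delta(M,M')=\frac{1-ww'\cos(\phi-\phi')}{\sqrt{(1-w^2)(1-w'^2)}} ,
\label{key}
\end{equation}
\emph{whatever the values of $a$ and $b$.}

To prove it, take any nonzero complex pair $(\alpha_0,\beta_0)$. The condition
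\begin{equation}
\beta_0\,(n\cdot a)-\alpha_0\,(n\cdot b)=0
\end{equation}
consists of two real homogeneous linear equations for three real unknowns, so it has a solution $n\ne0$. Since $\det M\ne0$, the corresponding $\psi$ is nonzero. It is therefore a nonzero multiple of $(\alpha_0,\beta_0)^T$. In other words, the real vectors $n$ reach every complex direction of $\psi$.

It follows that $n^TM'n/n^TMn$ has the same range over real $n\neq0$ as $\psi^\dagger S'\psi/\psi^\dagger S\psi$ has over all complex $\psi\neq0$, apart from the factor ${\cal N}'/{\cal N}$. Here $S=S(w,\phi)$ and $S'=S(w',\phi')$. Hence $\Delta(M,M')=\Delta(S,S')$. Finally,
\begin{equation}
\det(S'-zS)=(1-w^2)z^2-2\left[1-ww'\cos(\phi-\phi')\right]z+(1-w'^2),
\label{quad}
\end{equation}
and the sum and product of the two roots give Eq.~(\ref{key}).

\vspace{0.4cm}

Apply Eq.~(\ref{key}) to the untagged matrices $M_1$ and $\bar M_1$, for which $w=w'=y_s\neq0$ and $\phi'=-\phi$. We obtain our main result,
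\begin{equation}
\boxed{\;\sin^2\phi=\frac{1-y_s^2}{2y_s^2}\left[\Delta(M_1,\bar M_1)-1\right].\;}
\label{main}
\end{equation}
One only has to solve the cubic equation $\det(\bar M_1-zM_1)=0$. Branching fractions, luminosity and any overall detection asymmetry cancel. Coherence plays no role here, so Eq.~(\ref{main}) holds for any source with equal numbers of $B_s^0$ and $\bar B_s^0$.

This formula uses all that the untagged data say about $\phi$ and $y_s$. To see this, give $M_1$ and $\bar M_1$ a common normalization. For $y_s\sin\phi\ne0$ define $Z>1$ by
\begin{equation}
Z+\frac1Z=\frac{2(1-y_s^2\cos2\phi)}{1-y_s^2}.
\end{equation}
\emph{Two real symmetric matrices $M_1$ and $\bar M_1$ arise from some $a$ and $b$, for given $\phi$ and $y_s$, if and only if $ZM_1-\bar M_1$ and $Z\bar M_1-M_1$ are both positive semidefinite and singular.}

For the proof, absorb ${\cal N}$ into $a$ and $b$. The roots of Eq.~(\ref{quad}) are now $Z$ and $1/Z$. Simultaneous diagonalization gives an invertible $U$ with $S(y_s,\phi)=U^\dagger{\rm diag}(Z,1)U$ and $S(y_s,-\phi)=U^\dagger{\rm diag}(1,Z)U$. Write $U\psi=(n\cdot c,\,n\cdot d)^T$. As $(a,b)$ runs over all pairs of complex vectors, so does $(c,d)$. For $Z\neq1$, Eq.~(\ref{M}) is equivalent to
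\begin{equation}
ZM_1-\bar M_1=(Z^2-1)\,{\rm Re}(cc^\dagger),\qquad Z\bar M_1-M_1=(Z^2-1)\,{\rm Re}(dd^\dagger).
\label{cd}
\end{equation}
The matrices ${\rm Re}(cc^\dagger)=({\rm Re}\,c)({\rm Re}\,c)^T+({\rm Im}\,c)({\rm Im}\,c)^T$ are exactly the real positive semidefinite matrices of rank at most two. This proves the statement.

Three consequences follow. First, the untagged data constrain $\phi$ and $y_s$ only through $Z$. Second, for $\det M_1\neq0$ the extreme roots obey $z_+z_-=1$, which is a null test of our assumptions. Third, the condition $\det M_1\ne0$ cannot be dropped. If it fails, $M_1$ and $\bar M_1$ share a null vector and the criterion also holds for every larger $Z$. The untagged data then give only a lower bound on $\sin^2\phi$.

\vspace{0.4cm}

The coherence of the pairs removes the need to know $y_s$. Let $M_2$ and $\bar M_2$ belong to the lepton-tagged sample, or to any sample of the form (\ref{w}) with $|w_2|<1$ and $w_2\ne w_1$. Form the observables
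\begin{equation}
D=\Delta(M_1,M_2),\qquad E_{ij}=\tfrac12\left[\Delta(M_i,\bar M_j)-\Delta(M_i,M_j)\right]\quad(i,j=1,2).
\end{equation}
With $w_i=\tanh r_i$, Eq.~(\ref{key}) gives
\begin{equation}
D=\cosh(r_1-r_2)>1,\qquad E_{ij}=\sinh r_i\,\sinh r_j\,\sin^2\phi .
\end{equation}
Squaring $\sinh r_1-D\sinh r_2=\cosh r_2\,\sinh(r_1-r_2)$ yields
\begin{equation}
\sinh^2r_1+\sinh^2r_2-2D\sinh r_1\sinh r_2=D^2-1 .
\end{equation}
We multiply this by $\sin^2\phi$ and use $y_s=\tanh r_1$ to arrive at
\begin{equation}
\boxed{\;\sin^2\phi=\frac{E_{11}+E_{22}-2DE_{12}}{D^2-1},\qquad y_s^2=\frac{E_{11}}{E_{11}+\sin^2\phi}.\;}
\label{both}
\end{equation}
The second relation needs $\sin\phi\ne0$. Neither relation involves $x_s$, $\eta$, or the efficiency or $CP$ content of the tag. The identity $E_{12}^2=E_{11}E_{22}$ provides a further test.

The phase is fixed up to the four values $\pm\phi$ and $\pi\pm\phi$. No sample of the form (\ref{w}) can reduce this ambiguity, because Eq.~(\ref{M}) is invariant under $(a,b,\phi)\to(b,a,-\phi)$ and $(a,b,\phi)\to(a,-b,\phi+\pi)$.

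\vspace{0.4cm}

Note that strong phases are not required. Take $a=(1,0,i)$ and $b=(0,1,0)$, for which all transversity amplitudes are real. With ${\cal N}=1$,
\begin{equation}
M_1=\begin{pmatrix}1&-y_s\cos\phi&0\\-y_s\cos\phi&1&-y_s\sin\phi\\0&-y_s\sin\phi&1\end{pmatrix},\qquad\det M_1=1-y_s^2 .
\label{ex}
\end{equation}
Direct evaluation gives
\begin{equation}
\det(\bar M_1-zM_1)=(1-z)\left[(1-y_s^2)(1+z^2)-2z(1-y_s^2\cos2\phi)\right].
\end{equation}
The roots are $1$, $Z$ and $1/Z$, in agreement with Eq.~(\ref{main}). The total rates into $f$ and $\bar f$ are equal in this example, so all four ratios of Ref.~\cite{Xing} are equal to one.

\vspace{0.4cm}

Three departures from the ideal situation can be controlled.

(i) A real tag may have $T_{LH}\neq0$. We always have $|T_{LH}|^2\le T_{LL}T_{HH}$ and $|g|^2=\epsilon\,g_Lg_H$, where $\epsilon=(1-y_s^2)/(1+x_s^2)\approx1.4\times10^{-3}$. By the inequality of arithmetic and geometric means, the last term in each line of Eq.~(\ref{R}) is at most $\epsilon$ times the remaining terms in magnitude. Each tagged quadratic form thus stays within a factor $1\pm\epsilon$ of its ideal value. Every ${\rm arcosh}\,\Delta$ entering Eq.~(\ref{both}) then shifts by at most $2\,{\rm artanh}\,\epsilon\approx0.003$. Eq.~(\ref{main}) is unaffected.

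(ii) A $K\pi$ $S$ wave adds a term proportional to $h_z$ to the amplitude. It adds the functions $\sin^2\theta_1$, $\sin^2\theta_1\cos\theta_2$, $\sin2\theta_1\sin\theta_2\cos\chi$ and $\sin2\theta_1\sin\theta_2\sin\chi$ to Eq.~(\ref{W}). The ten functions are linearly independent, so the $P$-wave matrix $M$ can still be measured.

(iii) Our formulas hold at each $K\pi$ mass. They survive integration over the $K^*$ peak if $a$ and $b$ share a common line shape. Without that assumption, the matrices in Eq.~(\ref{cd}) remain positive semidefinite after integration, so that $1/Z\le z_-\le z_+\le Z$. The right side of Eq.~(\ref{main}) is then a lower bound on $\sin^2\phi$.

\vspace{0.4cm}

The price of the method is statistical, because the untagged $CP$ asymmetry is of order $y_s$. For an order-of-magnitude estimate, return to Eq.~(\ref{ex}). To leading order in $y_s$, Eq.~(\ref{main}) reduces there to a measurement of $M_{23}$. By Eq.~(\ref{W}), the mean of $\sin2\chi$ is $\pm y_s\sin\phi/5$ for $f$ and $\bar f$, and its variance per event is about $1/2$. With $N$ events the error on $\sin\phi$ is therefore about $5/(y_s\sqrt{2N})$, and an error of $0.1$ needs $N\approx3\times10^5$.

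For branching fractions of order $10^{-4}$ \cite{ADK} this means about $10^9$ pairs before efficiencies. More are needed if $M_1$ has a small eigenvalue, or if Eq.~(\ref{both}) is used. This is far beyond the existing $\Upsilon(5S)$ data, and we claim no gain in precision over Ref.~\cite{LHCb}. The same $10^9$ pairs would, however, contain only of order ten of the joint decays considered in Ref.~\cite{Xing}.

\vspace{0.4cm}

It remains to compare our approach with earlier ones. The closest is that of Fleischer and Dunietz \cite{FD}, who built on the untagged rates of Ref.~\cite{Dunietz}. They showed that untagged $B_s\to D_s^*K^*$ decays determine the phase without hadronic input, and that $CP$ violation persists without strong phases. Their method separates the $e^{-\Gamma_Lt}$ and $e^{-\Gamma_Ht}$ parts of the angular coefficients. Eq.~(\ref{main}) shows that the time integrals of the coefficients already suffice. London, Sinha and Sinha \cite{LSS} obtained $\sin^2\phi$ from the same mode with both flavor tagging and time dependence.

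Among time-integrated methods, Refs.~\cite{FP,AS} need $\rho$ from theory or from another experiment and leave an eightfold ambiguity. Ours needs no such input and leaves a fourfold one. The use of impure tags, and of time-integrated correlations to measure the width difference, is due to Atwood and Soni \cite{AS,AS2}. Untagged time-integrated triple products are known to contain terms proportional to $y_s$ \cite{GR}, but each term carries a hadronic factor, which the eigenvalues $z_\pm$ eliminate. The untagged methods of Ref.~\cite{GGSZ} rely on $D^0$-$\bar D^0$ interference and do not apply to $D_s$ modes. To our knowledge, Eqs.~(\ref{main}) and (\ref{both}) are the first determinations of $\phi$ from $D_s^{(*)}K^{(*)}$ decays that need neither decay times nor hadronic input.

\vspace{0.4cm}

To summarize, the oscillation-averaged total rates of $B_s\to D_s^{(*)}K^{(*)}$ only bound the weak phase, even for coherent pairs. The untagged, time-integrated angular distributions of $D_s^{*\mp}K^{*\pm}$ fix $\sin^2\phi$ in terms of $y_s$ whenever their coefficient matrix is nonsingular. At the $\Upsilon(5S)$ resonance one uncalibrated tag then determines $\sin^2\phi$ and $y_s^2$ from the data alone.

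\end{document}
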